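\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OW}{\mathcal{O}^{\mathrm{w}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ci}{\mathcal{C}^\infty}
\newcommand{\db}{\overline{\partial}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\wtens}{\overset{\mathrm{w}}{\otimes}}
\newenvironment{proof}{\noindent\textbf{Proof.}\ \ }{\nopagebreak\hfill$\Box$\par\medskip}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{df}[teo]{Definition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{oss}[teo]{Remark}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}

\title{\bf COHOMOLOGY OF WHITNEY HOLOMORPHIC FUNCTIONS ON STEIN COMPACT SETS}
\author{Claude}
\date{Autonomous unpublished manuscript}

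\begin{document}
\maketitle

\begin{abstract}
In this paper we characterize the compact subsets of $\CC^n$ on which the $\db$-equation can be solved in Whitney functions. Then we show that Cartan's Theorem B fails for Whitney holomorphic functions on subanalytic Stein compact sets. It fails on a polynomially convex semianalytic subset of $\CC^3$, and on the polynomially convex closure of a subanalytic pseudoconvex domain in $\CC^5$.
\end{abstract}

\tableofcontents

\addcontentsline{toc}{section}{\textbf{Introduction}}
\section*{Introduction}

By Cartan's Theorem B, the $\db$-equation can be solved on a Stein open subset of $\CC^n$. It can therefore be solved near a Stein compact set, that is, a compact set with a basis of Stein neighborhoods. Each statement has an analogue with conditions at the boundary, and on subanalytic sets the two analogues concern the functors of moderate and formal cohomology of Kashiwara and Schapira \cite{KS96}. The first one is true: the equation can be solved in tempered currents on every bounded Stein open set (see Skoda \cite{Sk20}). The second one asks for solutions in Whitney $\Ci$-functions on a compact set $K$. When $K$ is the closure of a domain, these are the solutions which are smooth up to the boundary.

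Such solutions are known to exist in several cases. Kohn \cite{Ko73,Ko77} treated smoothly bounded pseudoconvex domains, and Michel and Shaw \cite{MS99} their transversal intersections. Dufresnoy \cite{Du79} and Chaumat and Chollet \cite{CC93} treated irregular sets, among them the convex ones, which have Stein neighborhoods of controlled size. In \cite{CC93} the hypothesis is that, for some $c,s>0$ and all small $\varepsilon$, a Stein open set lies between the $c\varepsilon^s$-neighborhood and the $\varepsilon$-neighborhood of $K$. On the other hand, solvability fails on the closed Hartogs triangle \cite{CC91,LS15}, which is not a Stein compact set.

These works leave two problems. The first is to find a necessary and sufficient condition on $K$. The second is to decide whether the control on the neighborhoods can be dropped, so that Theorem B holds for Whitney functions. This second problem is of most interest for subanalytic sets. They are the sets on which formal cohomology is defined, and on them the \L ojasiewicz inequalities usually turn qualitative hypotheses into polynomial estimates. We know of no earlier answer in this class.

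Here we solve both problems. We prove that the Whitney $\db$-complex of an arbitrary compact set $K$ is exact in positive degrees if and only if the equation $\sum(a_i-z_i)h_i(z)=1$ has Whitney holomorphic solutions which grow polynomially as $a$ approaches $K$ (Theorem \ref{criterion}). Then we answer the second problem in the negative. There is a real analytic torus in $\CC^3$ whose polynomial hull is semianalytic and has nonzero, non-Hausdorff Whitney cohomology in degree one (Theorem \ref{mainK}). There is also a bounded subanalytic pseudoconvex domain $\Omega\subset\CC^5$, with polynomially convex closure, carrying a $\db$-closed form which is smooth on $\overline\Omega$ and has no primitive with bounded derivatives of all orders (Theorem \ref{mainOmega}).

Several of the tools are borrowed. For the criterion we use the Koszul complex as in H\"ormander \cite{Ho67}, and we integrate a kernel of polynomial growth against a flat form as in \cite{CC93} and \cite{MS99}. The additional step is to adapt the kernel to the given form, which removes every geometric hypothesis. Moments of a derivative along an isolated analytic disc go back to Kallin's nonlocal algebra \cite{Ka63}, and truncations of lacunary series are a familiar way to compute hulls (see e.g.\ \cite{LMP92}). In our example the moments of all orders are given by measures of bounded mass, although the set is semianalytic.\\

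The paper is organized in the following way.\\

{\bf Section 1} fixes the notations and collects the facts we need on Whitney functions and polynomial hulls.\\

In {\bf Section 2} we prove the criterion. We apply it to intersections which need not be transversal, and to a set in $\CC^2$ with an exponential cusp.\\

In {\bf Section 3} we construct the semianalytic counterexample, and we derive consequences for approximation and for currents with prescribed support.\\

In {\bf Section 4} we place this set in the boundary of a subanalytic domain. The counterexamples of the last two sections do not depend on Section 2.

\section{Review on Whitney functions and hulls}

We refer to \cite{Ma67} for Whitney functions, to \cite{BM88} for subanalytic sets and to \cite{Ho90} for polynomial convexity. The open unit disc of $\CC$ is denoted by $\Delta$, and the area measure by $dA$.

\subsection{Whitney holomorphic functions}

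Let $K\subset\CC^n$ be a nonempty compact set, and put $\delta(a)=\delta_K(a)=\min(1,\mathrm{dist}(a,K))$. A smooth function or form is flat on $K$ if it vanishes on $K$ with all its derivatives. The space $\W(K)$ of Whitney functions is the quotient of $\Ci(\CC^n)$ by the ideal of flat functions. It is a Fr\'echet algebra, with the increasing submultiplicative seminorms
$$
\|f\|_k=\inf_F\sum_{|\gamma|\le k}\frac1{\gamma!}\sup_{\CC^n}|D^\gamma F|,
$$
where $F$ ranges through the representatives of $f$. For a form or a tuple, $\|\cdot\|_k$ is the sum of the seminorms of the coefficients. If $K$ is the closure of an open set $\Omega$, then $\W(K)$ is the space $\Ci(\overline\Omega)$ of restrictions to $\Omega$ of smooth functions on $\CC^n$.

\begin{df} Let $\W^q(K)$ be the space of $(0,q)$-forms with coefficients in $\W(K)$. We denote by $H^q(K;\OW)$ the cohomology of the complex $(\W^\bullet(K),\db)$, and we set $\OW(K)=H^0(K;\OW)$. We say that $K$ is acyclic if $H^q(K;\OW)=0$ for all $q\ge1$.
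\end{df}

When $K$ is subanalytic, $H^q(K;\OW)$ is the formal cohomology group $H^q(\CC^n;\CC_K\wtens\OO_{\CC^n})$ of \cite{KS96}.

We shall use two elementary facts. First, applying the Neumann series to a representative, we see that
\begin{equation}\label{inverse}
f\in\OW(K),\ \|f\|_k\le\tfrac12\quad\Longrightarrow\quad(1+f)^{-1}\in\OW(K),\ \|(1+f)^{-1}\|_k\le2.
\end{equation}
Second, regularization of characteristic functions gives smooth functions $\theta_m:\CC^n\to[0,1]$, $m\ge1$, such that
\begin{equation}\label{cutoff}
\theta_m=0\text{ on }\{\delta\le2^{-m-1}\},\quad\theta_m=1\text{ on }\{\delta\ge2^{-m}\},\quad|D^\gamma\theta_m|\le C_\gamma2^{m|\gamma|}.
\end{equation}
We set $\theta_0=0$. If a form $\vartheta$ is flat on $K$, each of its derivatives is $O(\delta^N)$ near $K$ for all $N$. Hence $\theta_m\vartheta\to\vartheta$ in $\Ci(\CC^n)$.

\subsection{Polynomial hulls}

We denote by $\widehat L$ the polynomial hull of a compact set $L$. It has a basis of neighborhoods consisting of open polynomial polyhedra, so a polynomially convex compact set is a Stein compact set. These polyhedra are pseudoconvex and Runge. In a pseudoconvex open set the holomorphic and plurisubharmonic hulls of a compact set coincide (Theorem 4.3.4 of \cite{Ho90}). This gives the following well known statement.

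\begin{prop}\label{maxpr} Let $\varphi$ be plurisubharmonic in a neighborhood of $\widehat L$. Then $\varphi\le\sup_L\varphi$ on $\widehat L$. In particular this holds for $\varphi=|f|$ with $f$ holomorphic near $\widehat L$.
\end{prop}

\section{Acyclic compact sets}

In this section $K$ is any nonempty compact subset of $\CC^n$. We show that its acyclicity can be read off from the algebra $\OW(K)$.

\subsection{Cauchy--Fantappi\`e forms}

We use the formalism of Andersson \cite{An03}. Let $z$ be the variable of $\W(K)$ and let $a$ vary in $\CC^n\setminus K$. Consider the exterior algebra generated by $da_i,d\overline a_i,d\overline z_i$ over the ring of smooth maps $\CC^n\setminus K\to\W(K)$. It carries two antiderivations. One is $\db=\db_a+\db_z$. The other one, $\iota$, sends $da_i$ to $a_i-z_i$ and kills the functions and the remaining generators. We have $\iota^2=0$ and $\iota\db=-\db\iota$.

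We identify a tuple $s=(s_1,\dots,s_n)$ with the form $\sum s_i\,da_i$. Suppose that $\iota s=1$, and set $V_p(s)=s\wedge(\db s)^{p-1}$. Since $\iota\db s=0$, we get
\begin{equation}\label{koszul}
\iota V_1(s)=1,\qquad\iota V_{p+1}(s)=\db V_p(s),\qquad V_{n+1}(s)=0.
\end{equation}
The same identities hold when $a$ is fixed and $\db=\db_z$.

\begin{lem}\label{compare} Assume $\iota s=\iota s'=1$, and set $E=\sum_{p=1}^{n-1}V_p(s)\wedge V_{n-p}(s')$. Then $V_n(s)-V_n(s')=\db E$.
\end{lem}
\begin{proof} The forms $V=\sum_pV_p(s)$ and $V'=\sum_pV_p(s')$ are odd, and $(\iota-\db)V=(\iota-\db)V'=1$ by \eqref{koszul}. Hence $(\iota-\db)(V\wedge V')=V'-V$. Take the component of degree $n$ in $da$.
\end{proof}

The form $b=|a-z|^{-2}\sum(\overline a_i-\overline z_i)\,da_i$ satisfies $\iota b=1$. Cutting off its singularity in the ball of center $a$ and radius $\delta(a)/2$, we obtain
\begin{equation}\label{estb}
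\|D_a^\gamma b(a)\|_k\le C_{k,\gamma}\,\delta(a)^{-k-|\gamma|-1}.
\end{equation}
Up to a constant, $V_n(b)$ is the Bochner--Martinelli--Koppelman kernel. For a smooth $(0,q)$-form $f$ with compact support in $\CC^n$, Koppelman's formula (see \cite{Ra86}, Chapter IV, $\S$\,1) reads
\begin{equation}\label{koppelman}
f=c\,\db_z\int_af(a)\wedge V_n(b)+c'\int_a\db f(a)\wedge V_n(b).
\end{equation}
Here $c,c'$ depend only on $n,q$, and one integrates the part of bidegree $(n,n)$ in $a$. Both integrals are convolutions with locally integrable kernels, so they define continuous maps from test forms to smooth forms. For $q=n$ the formula shows that $H^n(K;\OW)=0$ for every $K$.

\subsection{A criterion}

Consider the following condition on $K$:
\begin{equation}\label{bezout}
\begin{cases}
\text{for each $k\in\N$ there are $C,N\ge1$ such that, for each $a\notin K$,}\\
\text{there exists $h\in\OW(K)^n$ with}\\
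\displaystyle\qquad\sum_{i=1}^n(a_i-z_i)h_i=1\quad\text{and}\quad\|h\|_k\le C\,\delta(a)^{-N}.
\end{cases}
\end{equation}
The solution $h$ may depend on $k$, and no regularity in $a$ is required. The next lemma combines these solutions into one smooth family, adapted to a given flat form.

\begin{lem}\label{section} Assume \eqref{bezout}. Let $\vartheta$ be a smooth form with compact support in $\CC^n$, flat on $K$. There is a smooth map $h:\CC^n\setminus K\to\OW(K)^n$ such that $\iota h=1$ and, for all $k,A\in\N$,
\begin{equation}\label{adapted}
\sup_{a\notin K}\,|\vartheta(a)|\left(\delta(a)^{-1}+\|h(a)\|_k+\|d_ah(a)\|_k\right)^A<\infty.
\end{equation}
\end{lem}
\begin{proof} (i) Fix $k$ and $m\ge1$. With $C,N$ as in \eqref{bezout}, set $L=C2^{(m+2)N}$ and $\varepsilon=2^{-m-2}/L$. By scaling a periodic partition of unity we get a smooth partition of unity $\{\psi_\nu\}$ of $\CC^n$, with $\psi_\nu$ supported in an open ball of center $a^\nu$ and radius $\varepsilon$, such that $\sum|d\psi_\nu|\le C_n/\varepsilon$. Keep only the indices $\nu$ with $\delta(a^\nu)\ge2^{-m-2}$. The corresponding $\psi_\nu$ still have sum $1$ on $\{\delta\ge2^{-m-1}\}$. For each such $\nu$, condition \eqref{bezout} gives a solution $h^\nu$ at the point $a^\nu$ with $\|h^\nu\|_k\le L$. Set
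$$
h^{k,m}(a)=\sum_\nu\psi_\nu(a)\Big(1+\sum_i(a_i-a_i^\nu)h_i^\nu\Big)^{-1}h^\nu.
$$
By \eqref{inverse} this is a well defined smooth map with values in $\OW(K)^n$. Since
$$
\sum_i(a_i-z_i)h_i^\nu=1+\sum_i(a_i-a_i^\nu)h_i^\nu,
$$
we have $\iota h^{k,m}=1$ on $\{\delta\ge2^{-m-1}\}$. The seminorms $\|\cdot\|_k$ of $h^{k,m}$ and $d_ah^{k,m}$ are at most a constant times $L/\varepsilon+L^2$. Hence there is $M_k\ge1$, independent of $m$, such that
$$
\|h^{k,m}(a)\|_k+\|d_ah^{k,m}(a)\|_k\le2^{mM_k}.
$$
We may suppose that $M_k$ increases with $k$.

(ii) Since $\vartheta$ is flat, there is a sequence $\ell_m\to+\infty$ such that $|\vartheta|\le2^{-m\ell_m}$ on $\{\delta\le2^{-m}\}$. Choose a nondecreasing sequence of integers $k(m)$ which tends to infinity so slowly that $M_{k(m+1)}/\ell_m\to0$, and set
$$
h=\sum_{m\ge1}(\theta_m-\theta_{m-1})\,h^{k(m),m}.
$$
By \eqref{cutoff} the sum is locally finite on $\CC^n\setminus K$, and $\iota h=1$.

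Fix $k$ and $A$. Suppose that $2^{-m-1}<\delta(a)\le2^{-m}$, with $m$ so large that $k(m)\ge k$. Only the terms of index $m$ and $m+1$ contribute to $h(a)$ and $d_ah(a)$. The expression in \eqref{adapted} is therefore at most a constant times
$$
2^{-m\ell_m}\,2^{3AmM_{k(m+1)}},
$$
which tends to $0$. The remaining points of the support of $\vartheta$ outside $K$ lie in a compact subset of $\CC^n\setminus K$, where the expression is continuous.
\end{proof}

\begin{teo}\label{criterion} A compact set $K\subset\CC^n$ is acyclic if and only if it satisfies \eqref{bezout}.
\end{teo}
\begin{proof} (i) Suppose that $K$ is acyclic, and fix $k$. Set $R=1+2\sum\|z_j\|_k$. For $|a|\ge R$ we take
$$
h_i=\frac{\overline a_i}{|a|^2}\Big(1-\sum_j\frac{\overline a_jz_j}{|a|^2}\Big)^{-1},
$$
which is bounded for $\|\cdot\|_k$ by \eqref{inverse}.

Now fix $a\notin K$ with $|a|\le R$, and write $V_p=V_p(b)$ with $\db=\db_z$. This form has degree $p-1$ in $d\overline z$. Starting from $w_{n+1}=0$, we choose forms $w_n,\dots,w_2$ such that
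$$
\db w_p=V_p+\iota w_{p+1}.
$$
This is possible because the right-hand side is closed. For $p=n$ this is \eqref{koszul}, and for $1\le p<n$ we have
$$
\db(V_p+\iota w_{p+1})=\iota V_{p+1}-\iota(V_{p+1}+\iota w_{p+2})=0.
$$
The case $p=1$ shows that $h=V_1+\iota w_2$ belongs to $\OW(K)^n$, and clearly $\iota h=1$.

It remains to make the choices with estimates. By the open mapping theorem, for each $l$ there are $l'$ and $C$ such that every closed form $f$ of positive degree has a primitive $w$ with $\|w\|_l\le C(1+\|f\|_{l'})$. Set $k_2=k$ and $k_{p+1}=(k_p)'$. Since $|a|\le R$, we can choose the $w_p$ so that
$$
\|w_p\|_{k_p}\le C\big(1+\|V_p\|_{k_{p+1}}+\|w_{p+1}\|_{k_{p+1}}\big),
$$
with $C$ independent of $a$. Then \eqref{estb} gives $\|h\|_k\le C\delta(a)^{-N}$.

(ii) Assume \eqref{bezout}. Represent a closed element of $\W^q(K)$, $q\ge1$, by a smooth form $f$ with compact support. Then $\vartheta=\db f$ is flat on $K$. By \eqref{koppelman} it suffices to show that $\int_a\vartheta\wedge V_n(b)$ is exact in $\W^q(K)$.

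Let $h$ be given by Lemma \ref{section}. Since $\db_zh=0$, the form $V_n(h)$ has degree $n-1$ in $d\overline a$. The form $\vartheta(a)$ has degree $q+1\ge2$, so $\vartheta\wedge V_n(h)=0$. Let $E$ be the form of Lemma \ref{compare} for $s=b$ and $s'=h$. Then
$$
\vartheta\wedge V_n(b)=\vartheta\wedge\db E=\pm\db(\vartheta\wedge E).
$$
Multiply by $\theta_m(a)$ and apply Stokes' formula in the variable $a$. We obtain, in $\W^q(K)$,
\begin{equation}\label{stokes}
\int_a\theta_m\vartheta\wedge V_n(b)=\pm\db_z\int_a\theta_m\vartheta\wedge E\pm\int_a\db\theta_m\wedge\vartheta\wedge E,
\end{equation}
with signs independent of $m$.

The coefficients of $E$ are polynomials in those of $b$, $h$ and their first derivatives. By \eqref{estb} and \eqref{adapted}, for each $k$ we have $\|(\vartheta\wedge E)(a)\|_k\le C_k\delta(a)^2$. Hence, when $m\to\infty$, the last integral in \eqref{stokes} tends to $0$ by \eqref{cutoff}, and $\int_a\theta_m\vartheta\wedge E$ converges in $\W^{q-1}(K)$. The left-hand side tends to $\int_a\vartheta\wedge V_n(b)$, because $\theta_m\vartheta\to\vartheta$ as test forms. This limit is thus exact.
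\end{proof}

\subsection{Two applications}

\begin{cor}\label{inter} Let $K_1,\dots,K_r$ be acyclic compact sets with nonempty intersection $K$. Suppose that $\delta_K^N\le C\max_i\delta_{K_i}$ for some $C,N$. Then $K$ is acyclic. In particular, a nonempty finite intersection of acyclic subanalytic compact sets is acyclic.
\end{cor}
\begin{proof} Given $a\notin K$, choose $i$ with $\delta_K(a)^N\le C\delta_{K_i}(a)$, and restrict to $K$ the solution given by \eqref{bezout} on $K_i$. Restriction does not increase the seminorms, so $K$ satisfies \eqref{bezout}. For subanalytic sets the hypothesis is the \L ojasiewicz inequality (see \cite{BM88}, $\S$\,6).
\end{proof}

\begin{oss} By Kohn's theorem one can take for $K_i$ the closures of smoothly bounded pseudoconvex domains. So, for solvability in $\Ci$, the transversality assumed in \cite{MS99} can be replaced by the inequality of Corollary \ref{inter}. Kohn's theorem also shows that an acyclic set need not be a Stein compact set, as one sees from the worm domains of \cite{DF77}.
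\end{oss}

The criterion gives a geometric obstruction as well. Let $\gamma:(\CC,0)\to\CC^n$ be a holomorphic germ with $\gamma(0)\in K$. For $f\in\OW(K)$, the Taylor series of $f\circ\gamma$ at $0$ is an element $\sum_j\gamma_j^*(f)t^j$ of $\CC[[t]]$.

\begin{prop}\label{curve} Let $K$ be acyclic. Suppose that there is $k$ such that all the linear forms $\gamma_j^*$ are continuous for $\|\cdot\|_k$. Then $\delta(\gamma(s))=O(|s|^m)$ for every $m$, as $s\to0$.
\end{prop}
\begin{proof} Write $\gamma(s)-\gamma(t)=(s-t)q(s,t)$, with $q=(q_1,\dots,q_n)$ holomorphic near the origin. Let $s$ be small with $a=\gamma(s)\notin K$, and let $h$ be as in \eqref{bezout}. In $\CC[[t]]$ we have
$$
\sum_iq_i(s,t)\sum_j\gamma_j^*(h_i)t^j=\frac1{s-t}.
$$
Comparing the coefficients of $t^j$ we find $|s|^{-j-1}\le C_j\|h\|_k\le C_j'\delta(a)^{-N}$. Here $j$ is arbitrary and $N$ does not depend on $j$.
\end{proof}

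\begin{cor}\label{cusp} Set $S=\overline\Delta\setminus\{x+iy;\;x>0,\ |y|<e^{-1/x}\}$ and
$$
K=\{(z,w)\in\CC^2;\;z\in S,\ |w|\le|z|\}.
$$
Then $K$ is polynomially convex and $H^1(K;\OW)\neq0$.
\end{cor}
\begin{proof} (i) The complement of $S$ is connected, so $\widehat K\subset S\times\overline\Delta$. The principal branch $\xi=\sqrt{-z}$ is continuous on $S$ and holomorphic in its interior, and $\re\xi\ge0$. For $\varepsilon>0$, Mergelyan's theorem shows that $w(\xi+\varepsilon)^{-2}$ is a uniform limit of polynomials on $S\times\overline\Delta$. Its modulus is at most $1$ on $K$, hence on $\widehat K$. Letting $\varepsilon\to0$ we get $\widehat K=K$.

(ii) Let $F$ represent $f\in\OW(K)$, with Taylor series $\sum f_{l,m}z^lw^m$ at the origin. For $|c|=1$ set $\phi(z)=F(z,cz)$. Then $\partial_{\overline z}\phi$ is flat on $S$, and Stokes' formula gives
$$
\sum_{l+m=j}f_{l,m}c^m=\frac1{2\pi i}\int_{|z|=1}\frac{\phi\,dz}{z^{j+1}}-\frac1\pi\int_{\Delta\setminus S}\frac{\partial_{\overline z}\phi}{z^{j+1}}\,dA.
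$$
Every power of $1/|z|$ is integrable on $\Delta\setminus S$. Extracting the coefficient of $c^j$ we get $|f_{0,j}|\le C_j\|f\|_1$. So the linear forms associated to $\gamma(t)=(0,t)$ are continuous for $\|\cdot\|_1$. But $\delta(\gamma(s))\ge|s|/2$ for small $s$. By Proposition \ref{curve} the set $K$ is not acyclic, and we know that $H^2(K;\OW)=0$.
\end{proof}

This example relies on a cusp of infinite order, which cannot occur in a subanalytic set.

\section{A semianalytic Stein compact set}

In this section we construct a semianalytic set in $\CC^3$ which is polynomially convex and not acyclic. The coordinates are $\zeta=(z,u,v)$.

\subsection{The hull of a torus}

Set $c_l=2^{-l^4}$ and
\begin{equation}\label{defg}
g(z,u)=\sum_{l\ge1}c_l\,z^{-l^3}u^l.
\end{equation}
This function is holomorphic on $(\CC\setminus\{0\})\times\CC$, and $g(z,0)=0$. From now on
\begin{eqnarray*}
M&=&\{(z,u,g(z,u));\;|z|=1,\ |u|=1\},\\
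L&=&\{(z,u,g(z,u));\;|z|=1,\ |u|\le1\},\\
L_0&=&\overline\Delta\times\{(0,0)\},\\
K&=&L\cup L_0.
\end{eqnarray*}
The set $M$ is a totally real, real analytic torus. The set $K$ is compact, connected and semianalytic, and it lies in the closed unit polydisc.

\begin{prop}\label{hull} We have $\widehat M=K$. In particular $K$ is polynomially convex.
\end{prop}
\begin{proof} (i) The set $L$ is a union of analytic discs with boundary in $M$, and the boundary of the disc $L_0$ lies in $L$. Hence $M\subset K\subset\widehat M$, and we have to prove that $\widehat K\subset K$.

(ii) For $j\ge0$ consider the polynomial
$$
P_j=z^{j^3}v-\sum_{l=1}^jc_l\,z^{j^3-l^3}u^l.
$$
It vanishes on $L_0$, and on $L$ its modulus is at most $\sum_{l>j}c_l\le2c_{j+1}$. So every point of $\widehat K$ satisfies
\begin{equation}\label{Pj}
|z|\le1,\qquad|u|\le1,\qquad|P_j|\le2c_{j+1}\quad\text{for all }j.
\end{equation}
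If $|z|=1$, letting $j\to\infty$ gives $v=g(z,u)$, and the point lies in $L$.

Suppose $|z|<1$. We have $c_ju^j=z^{j^3-(j-1)^3}P_{j-1}-P_j$ and $j^3-(j-1)^3\ge j^2$. Hence \eqref{Pj} yields
$$
|u|^j\le2|z|^{j^2}+2c_{j+1}/c_j\le2|z|^{j^2}+2^{1-4j^3}.
$$
Taking $j$-th roots we get $u=0$. Now \eqref{Pj} reads $|z|^{j^3}|v|\le2^{1-(j+1)^4}$, so $v=0$ if $z\ne0$. We have shown that
$$
\widehat K\subset K\cup\{z=u=0\}.
$$

(iii) Let $\varepsilon>0$. By (ii), the complement of the closed set $\{\frac14\le|z|\le\frac12,\ |v|\ge\varepsilon\}$ is a neighborhood of $\widehat K$. On this neighborhood define $\varphi=\max(0,|v|-\varepsilon)$ where $|z|<\frac12$, and $\varphi=0$ where $|z|>\frac14$. The two definitions agree on the overlap, so $\varphi$ is plurisubharmonic. It vanishes on $K$, hence on $\widehat K$ by Proposition \ref{maxpr}. Since $\varepsilon$ is arbitrary, the origin is the only point of $\widehat K$ on the line $z=u=0$.
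\end{proof}

\subsection{Expansions along the disc}

We now restrict functions to the surface $v=g(z,u)$ and expand them in powers of $u$. For $j\ge1$, $z\neq0$ and $f$ smooth near $(z,0,0)$, set
$$
D_jf(z)=\frac{z^{j^3}}{j!}\,\frac{\partial^j}{\partial u^j}\Big|_{u=0}f(z,u,g(z,u)).
$$

\begin{lem}\label{Dj} (i) There are polynomials $p_{jab}\in\CC[z]$ such that
$$
D_jf(z)=\sum_{a+b\le j}p_{jab}(z)\,(\partial_u^a\partial_v^bf)(z,0,0).
$$
In particular $D_j$ extends across $z=0$ and commutes with $\partial_{\overline z}$.

(ii) Let $|z|=1$. Suppose that $f$ is smooth near the disc $\{(z,u,g(z,u));\;|u|\le1\}$ and that $\db f$ vanishes at the points of this disc. Then
$$
D_jf(z)=\frac{z^{j^3}}{2\pi i}\int_{|u|=1}f(z,u,g(z,u))\,\frac{du}{u^{j+1}}.
$$
\end{lem}
\begin{proof} (i) Since $g$ is holomorphic, the chain rule gives the formula with $a!\,b!\,p_{jab}$ equal to $z^{j^3}$ times the coefficient of $u^j$ in $u^ag^b$. By \eqref{defg} this coefficient is a linear combination of monomials $z^{-(l_1^3+\dots+l_b^3)}$ with $l_1+\dots+l_b\le j$. For these indices $l_1^3+\dots+l_b^3\le j^3$.

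(ii) The function $u\mapsto f(z,u,g(z,u))$ is holomorphic on $\Delta$, and we apply Cauchy's formula.
\end{proof}

Let $f$ be continuous on $M$. Let $\omega$ be a smooth $(0,1)$-form near $L_0$, and let $\omega_{\overline z}$ be its coefficient of $d\overline z$. Set
\begin{eqnarray*}
T_j(f)&=&\frac1{(2\pi i)^2}\int_{|z|=1}\Big(\int_{|u|=1}f(z,u,g(z,u))\,\frac{du}{u^{j+1}}\Big)z^{j^3}dz,\\
S_j(\omega)&=&\frac1\pi\int_\Delta D_j(\omega_{\overline z})\,dA.
\end{eqnarray*}
The linear form $S_j$ depends only on the jet of order $j$ of $\omega$ along $L_0$, so it is well defined and continuous on $\W^1(K)$. The linear form $T_j$ is a measure on $M$ of mass $1$, whatever the value of $j$. By Lemma \ref{Dj} (i) and Stokes' formula, every function $f$ smooth near $L_0$ satisfies
\begin{equation}\label{green}
S_j(\db f)=\frac1{2\pi i}\int_{|z|=1}D_jf(z)\,dz.
\end{equation}
Together with Lemma \ref{Dj} (ii), this gives
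\begin{equation}\label{ST}
S_j(\db f)=T_j(f)\qquad\text{if $f\in\W(K)$ and $\db f$ vanishes on $L$.}
\end{equation}

Let $\chi(z)$ be a smooth function supported in $\{|z|<\frac12\}$ and equal to $1$ near $0$. Define on $\CC^3$
\begin{equation}\label{fj}
f_j=(1-\chi(z))\,z^{-j^3-1}u^j,\qquad\omega_j=\db f_j=-z^{-j^3-1}u^j\,\db\chi(z).
\end{equation}
The form $\omega_j$ is zero near $L$. Using \eqref{ST} and computing $T_j(f_l)$ directly, we find
\begin{equation}\label{dual}
S_j(\omega_l)=T_j(f_l)=\begin{cases}1&\text{if }l=j,\\0&\text{if }l\ne j.\end{cases}
\end{equation}

\begin{teo}\label{mainK} For each $n\ge3$ there is a connected, polynomially convex, semianalytic compact subset of $\CC^n$ whose group $H^1(\,\cdot\,;\OW)$ is infinite dimensional and not Hausdorff. For $n=3$ one can take the set $K$ above.
\end{teo}
\begin{proof} (i) Let $\sigma$ be a test function on $\CC$ equal to $1$ near $0$. We have $u=0$ on $K\cap\{|z|\le\frac12\}$. Hence, for every $\beta\ge1$, the forms $\omega_j$ and $\sigma(\beta u)\omega_j$ define the same element of $\W^1(K)$. The derivatives of order at most $k$ of the second form are $O(\beta^{k-j})$. It follows that $\|\omega_j\|_k=0$ for $j>k$. So, for every complex sequence $\lambda=(\lambda_j)_{j\ge1}$, the series
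$$
\omega_\lambda=\sum_{j\ge1}\lambda_j\omega_j
$$
converges in $\W^1(K)$. Its sum is a limit of exact forms. In particular it is closed, and it vanishes on $L$.

(ii) Suppose that $\omega_\lambda=\db\eta$ with $\eta\in\W(K)$. By \eqref{dual} and \eqref{ST},
$$
|\lambda_j|=|S_j(\omega_\lambda)|=|T_j(\eta)|\le\sup_M|\eta|.
$$
Thus the kernel of the linear map $\lambda\mapsto[\omega_\lambda]\in H^1(K;\OW)$ consists of bounded sequences. Its image is therefore infinite dimensional, and by (i) it lies in the closure of $0$. With Proposition \ref{hull}, this proves the case $n=3$.

(iii) For $n>3$ take $K\times\{0\}$. Pull-back by the projection and restriction to $\CC^3\times\{0\}$ exhibit $\W^\bullet(K)$ as a topological direct summand of the complex $\W^\bullet(K\times\{0\})$.
\end{proof}

The same set shows that two related statements fail as well: an Oka--Weil theorem for functions which are $\db$-flat to a high finite order, and solvability in currents with support in the hull.

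\begin{cor} (i) For each $k$ there is $f\in\Ci(\CC^3)$ such that $\db f$ vanishes on $K$ with its derivatives of order at most $k$, while $\sup_K|f-h|\ge1$ for every $h$ holomorphic near $K$.

(ii) There is a measure $\mu$ on $M$ which annihilates $\OW(K)$, and in particular the polynomials, but which is not of the form $\partial_{\overline z}R_1+\partial_{\overline u}R_2+\partial_{\overline v}R_3$ with distributions $R_i$ supported in $\widehat M$.
\end{cor}
\begin{proof} (i) Take $f=f_j$ with $j>k$. By \eqref{ST} and \eqref{dual} we have $T_j(f_j-h)=1$.

(ii) The measure $\mu=\sum2^{-j}T_j$ annihilates $\OW(K)$ by \eqref{ST}. Suppose that the $R_i$ exist, and let $k$ bound their orders. A distribution of order $k$ with compact support kills the functions whose derivatives of order at most $k$ vanish on its support (Theorem 2.3.3 of \cite{Ho83}). Hence $\mu(f_j)=0$ for $j>k$. But $\mu(f_j)=2^{-j}$ by \eqref{dual}.
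\end{proof}

\begin{oss} The obstruction of Proposition \ref{curve} is present here with $k=0$. Indeed, for $f\in\OW(K)$ the function $D_jf$ is holomorphic on $\Delta$ and bounded by $\|f\|_0$, by Lemma \ref{Dj}. For $0<|z_0|<1$ this bounds the Taylor coefficients of $f$ along the curve $u\mapsto(z_0,u,g(z_0,u))$, which is not tangent to $K$.
\end{oss}

\section{A subanalytic domain}

The set $K$ has no interior. In this section we realize it as a face of a domain in $\CC^5$. We cut $K$ into three pieces, thicken them over three intervals of an auxiliary real segment, and then contract the segment to a point.

\subsection{Construction of the domain}

Let $I_1$ and $I_2$ be the closed halves of the unit circle given by $\re z\ge0$ and $\re z\le0$. Set $L_i=L\cap\{z\in I_i\}$ for $i=1,2$, so that $K=L_0\cup L_1\cup L_2$. Let $P\subset\CC^3$ be the closed polydisc of center $0$ and radius $2$.

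\begin{lem}\label{phi} For $i=0,1,2$ there is a continuous, subanalytic, plurisubharmonic function $\varphi_i\ge0$ in a neighborhood of $P$ whose zero set is $L_i$, and such that $\varphi_i<1$ on $P$. Moreover there is $c>0$ such that $\varphi_i\ge c|u|$ on $P\cap\{|z|\le\frac12\}$ for each $i$.
\end{lem}
\begin{proof} We work in the open polydisc of radius $3$. Take $\varphi_0=\max(|z|-1,|u|,|v|)$.

Let $i=1,2$. Let $\Phi$ be a conformal map, fixing $\infty$, from the complement of $I_i$ in the Riemann sphere onto the exterior of the unit disc. It is a composition of two M\"obius maps and the inverse of the Joukowski map, so it is semialgebraic. The function $\rho=|\Phi|-1$, extended by $0$ on $I_i$, is continuous and subharmonic on $\CC$, and positive outside $I_i$. Choose $\varepsilon>0$ such that $\varepsilon|v-g(z,u)|\le\rho(z)$ at the points of the polydisc where $\frac14\le|z|\le\frac12$, and set
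$$
\varphi_i=\begin{cases}\max(\rho(z),\,|u|-1,\,\varepsilon|v-g(z,u)|)&\text{if }|z|>\frac14,\\ \max(\rho(z),\,|u|-1)&\text{if }|z|<\frac12.\end{cases}
$$
The two expressions agree on the overlap, and the zero set is $L_i$. The lower bound holds because $\rho$ has a positive minimum on $\{|z|\le\frac12\}$. Finally we multiply the three functions by a small positive constant.
\end{proof}

On the closed upper half-plane we use the branch
\begin{equation}\label{sqrt}
\sqrt{x+iy}=\sqrt{\frac{r+x}2}+i\sqrt{\frac{r-x}2},\qquad r=|x+iy|.
\end{equation}
For $\im\alpha\ge0$ set
$$
H_0(\alpha)=\re\sqrt{\alpha-1}+\im\sqrt{\alpha+1},\quad H_1(\alpha)=\re\sqrt{\alpha+1},\quad H_2(\alpha)=\im\sqrt{\alpha-1}.
$$
These functions are continuous and semialgebraic, and they are positive and harmonic for $\im\alpha>0$. By \eqref{sqrt} they are strictly increasing with respect to $\im\alpha$, and
\begin{equation}\label{Hprop}
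\begin{cases}
\text{(i) $H_1\ge1$ if $\re\alpha\ge0$, \ $H_2\ge1$ if $\re\alpha\le0$, \ $H_0\ge1$ if $|\re\alpha|\ge2$,}\\
\text{(ii) $H_0,H_1,H_2\ge1$ if $|\re\alpha|\le3$ and $\im\alpha\ge6$,}\\
\text{(iii) $\min(H_0,H_1,H_2)\le2\sqrt{\im\alpha}$.}
\end{cases}
\end{equation}
For (iii) one uses $r-|x|\le y$, and one considers $H_1$, $H_0$ or $H_2$ according as $\re\alpha\le-1$, $|\re\alpha|\le1$ or $\re\alpha\ge1$.

Consider the convex body
$$
Q=\{(t,\alpha)\in\CC^2;\;|\im t|\le\re t\le8,\ \ |\re\alpha|\le3,\ \ 0\le\im\alpha\le\re t\}
$$
and the subanalytic sets
\begin{eqnarray*}
Z&=&\{(\zeta,t,\alpha)\in P\times Q;\;\varphi_i(\zeta)\le H_i(\alpha)\text{ for }i=0,1,2\},\\
U&=&\{(\zeta,t,\alpha)\in\mathrm{Int}(P\times Q);\;\varphi_i(\zeta)<H_i(\alpha)\text{ for }i=0,1,2\}.
\end{eqnarray*}

\begin{lem}\label{upstairs} The open set $U$ is connected and pseudoconvex. Its closure is $Z$, and $Z$ is polynomially convex.
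\end{lem}
\begin{proof} (i) The set $U$ is defined by plurisubharmonic inequalities in a convex open set, so it is pseudoconvex. Starting from any point of $U$, we can increase first $\re t$ and then $\im\alpha$, without leaving $U$, until $\im\alpha>6$. By \eqref{Hprop} (ii) the set $U\cap\{\im\alpha>6\}$ equals $\mathrm{Int}(P\times Q)\cap\{\im\alpha>6\}$, which is convex. Hence $U$ is connected.

(ii) Clearly $\overline U\subset Z$. A point of $Z$ where the three inequalities $\varphi_i\le H_i$ are strict lies in $\overline U$, since $P\times Q$ is the closure of its interior. This covers the points with $\im\alpha\ge6$. If $\im\alpha<6$, move $(t,\alpha)$ slightly along the segment towards $(8,\re\alpha+7i)\in Q$. Then $\re\alpha$ is unchanged and $\im\alpha$ increases, so the inequalities become strict. Hence $Z=\overline U$.

(iii) We have $\widehat Z\subset P\times Q$ by convexity. For $\varepsilon>0$ the functions $\varphi_j(\zeta)-H_j(\alpha+i\varepsilon)$, $j=0,1,2$, are plurisubharmonic near $P\times Q$ and nonpositive on $Z$. They are nonpositive on $\widehat Z$ by Proposition \ref{maxpr}. Letting $\varepsilon\to0$ we get $\widehat Z=Z$.
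\end{proof}

\begin{df} Let $\pi:\CC^5\to\CC^5$ be the map $(\zeta,t,\alpha)\mapsto(\zeta,t,t\alpha)$. We set $\Omega=\pi(U)$, and we denote by $(\zeta,t,w)$ the coordinates of the target.
\end{df}

The map $\pi$ is biholomorphic on $\{t\ne0\}$. Hence $\Omega$ is a bounded subanalytic pseudoconvex domain, and $\overline\Omega=\pi(Z)$. Let $0<\tau<1$. By \eqref{Hprop} (i), the point $(\zeta,2\tau,2\tau(x+i\tau))$ belongs to $\Omega$ in each of the following cases:
\begin{equation}\label{points}
\begin{cases}
\zeta\in L_0\text{ and }x=0,\\
\zeta\in L_1\text{ and }x=-2,\quad\text{or}\quad\zeta\in L_0\cap L_1\text{ and }-2\le x\le0,\\
\zeta\in L_2\text{ and }x=2,\quad\text{or}\quad\zeta\in L_0\cap L_2\text{ and }0\le x\le2.
\end{cases}
\end{equation}
On the other hand, \eqref{Hprop} (iii) gives
\begin{equation}\label{thin}
\min_i\varphi_i(\zeta)\le2\sqrt{\re t}\qquad\text{on }\overline\Omega.
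\end{equation}
From \eqref{thin}, and from \eqref{points} with $\tau\to0$, we obtain
\begin{equation}\label{face}
\overline\Omega\cap\{\re t=0\}=\overline\Omega\cap\{t=0\}=K\times\{(0,0)\}.
\end{equation}

\begin{prop}\label{Omegaconvex} The set $\overline\Omega$ is polynomially convex.
\end{prop}
\begin{proof} Let $m=(\zeta_0,t_0,w_0)$ be a point of the hull. By convexity, the hull is contained in $\{\re t\ge0\}$.

(i) Suppose $t_0\ne0$. Let $p$ be a polynomial with $|p|\le1$ on $Z$, and let $l\in\N$. For $\varepsilon>0$ the function
$$
R_\varepsilon(\zeta,t,w)=t\,p\Big(\zeta,t,\frac w{t+\varepsilon}\Big)^l
$$
is holomorphic near the hull. For $\re t\ge0$ we have $|t/(t+\varepsilon)|\le1$ and $|t|\,|t/(t+\varepsilon)-1|\le\varepsilon$. Hence $R_\varepsilon\circ\pi$ converges uniformly on $Z$ to $t\,p^l$ as $\varepsilon\to0$. Proposition \ref{maxpr} gives
$$
|t_0|\,|p(\zeta_0,t_0,w_0/t_0)|^l\le\sup_Z|t|.
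$$
Letting $l\to\infty$ we get $|p(\zeta_0,t_0,w_0/t_0)|\le1$. By Lemma \ref{upstairs} the point $(\zeta_0,t_0,w_0/t_0)$ lies in $Z$, so $m\in\overline\Omega$.

(ii) Suppose $t_0=0$. For every polynomial $p$ and every $l$ we have $|p(m)|\le\sup_{\overline\Omega}|p\,e^{-lt}|$. By \eqref{face}, the right-hand side tends to the supremum of $|p|$ on $K\times\{(0,0)\}$. This set is polynomially convex by Proposition \ref{hull}, so it contains $m$.
\end{proof}

\subsection{The $\db$-equation up to the boundary}

We first extend the forms $\omega_j$ of \eqref{fj} from the face \eqref{face} to the domain, by the Borel--Ritt method.

\begin{lem}\label{ritt} There are numbers $\beta_j\ge1$ and a smooth $(0,1)$-form $\omega$ on $\CC^5$ such that
$$
\omega=\sum_{j\ge1}j\,e^{-\beta_jt}\,\omega_j(\zeta)\qquad\text{on }\Omega,
$$
where the series converges uniformly with all its derivatives. In particular $\db\omega=0$ on $\Omega$.
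\end{lem}
\begin{proof} By Lemma \ref{phi} and \eqref{thin}, there is $C$ such that on $\overline\Omega\cap\{|z|\le\frac12\}$ the pair $(u,t)$ belongs to
$$
\Gamma=\{(u,t)\in\CC^2;\;|u|^2\le C\,\re t,\ \ |\im t|\le\re t\}.
$$
Let $\sigma$ be a smooth function on $\CC^2$ with bounded derivatives of all orders, equal to $1$ near $\Gamma$ and supported within distance $1$ of $\Gamma$. Then all the derivatives of $\kappa_j(u,t)=u^je^{-t}\sigma(u,t)$ are bounded. For $\beta\ge1$ set
$$
F_{j,\beta}(u,t)=\beta^{-j/2}\kappa_j(\beta^{1/2}u,\beta t).
$$
Since $\Gamma$ is invariant under this scaling, $F_{j,\beta}=u^je^{-\beta t}$ near $\Gamma$. The derivatives of order $k$ of $F_{j,\beta}$ are $O(\beta^{k-j/2})$, uniformly on $\CC^2$. Hence we can choose $\beta_j$ so large that the derivatives of order less than $j/2$ of the form
$$
-j\,z^{-j^3-1}F_{j,\beta_j}(u,t)\,\db\chi(z)
$$
are bounded by $2^{-j}$ on $\CC^5$. Let $\omega$ be the sum of these forms. Since $\chi$ is supported in $\{|z|<\frac12\}$, the $j$-th form equals $je^{-\beta_jt}\omega_j$ on $\Omega$, which is closed.
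\end{proof}

\begin{teo}\label{mainOmega} For each $n\ge5$ there are a bounded subanalytic pseudoconvex domain $\Omega\subset\CC^n$ and a smooth $(0,1)$-form $\omega$ on $\CC^n$, $\db$-closed on $\Omega$, such that:
\begin{itemize}
\item[(i)] $\overline\Omega$ is polynomially convex, and so has a basis of Stein neighborhoods,
\item[(ii)] the equation $\db\eta=\omega$ has no solution $\eta\in\Ci(\Omega)$ whose derivatives of every order are bounded on $\Omega$.
\end{itemize}
In particular $H^1(\overline\Omega;\OW)\neq0$.
\end{teo}
\begin{proof} Taking products with a polydisc and restricting solutions to a slice, we reduce to $n=5$. Let $\Omega$ and $\omega$ be as above. Assertion (i) is Proposition \ref{Omegaconvex}.

Suppose that $\db\eta=\omega$, and that $\eta$ and all its derivatives are bounded. Set $B=\sup_\Omega|\eta|$. Fix $j\ge1$, and for $0<\tau<1$ set
$$
\eta_x(\zeta)=\eta(\zeta,2\tau,2\tau(x+i\tau)).
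$$
By \eqref{points} the functions $\eta_0$, $\eta_{-2}$ and $\eta_2$ are defined and smooth near $L_0$, $L_1$ and $L_2$ respectively.

Near $L_0$ we have $\db\eta_0=\sum_ll\,e^{-2\beta_l\tau}\omega_l$. By \eqref{green} and \eqref{dual},
\begin{equation}\label{moment}
\frac1{2\pi i}\int_{|z|=1}D_j\eta_0(z)\,dz=j\,e^{-2\beta_j\tau}.
\end{equation}
The form $\omega$ vanishes for $|z|>\frac12$. Hence $\eta_{-2}$ is holomorphic near $L_1$ and $\eta_2$ is holomorphic near $L_2$. Lemma \ref{Dj} (ii) gives
$$
|D_j\eta_{-2}|\le B\text{ on }I_1,\qquad|D_j\eta_2|\le B\text{ on }I_2.
$$

Let $z\in I_1$ and $\zeta=(z,0,0)\in L_0\cap L_1$. By \eqref{points}, the points corresponding to $x=-2$ and $x=0$ are joined in $\Omega$ by a segment of length $4\tau$. The derivatives of $\eta$ of order at most $j+1$ are bounded. By Lemma \ref{Dj} (i) it follows that
$$
|D_j\eta_0(z)-D_j\eta_{-2}(z)|\le C_j\tau,
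$$
with $C_j$ independent of $\tau$ and $z$. The same argument compares $\eta_0$ and $\eta_2$ over $I_2$. Thus $|D_j\eta_0|\le B+C_j\tau$ on the whole unit circle, and \eqref{moment} yields
$$
j\,e^{-2\beta_j\tau}\le B+C_j\tau.
$$
Letting $\tau\to0$ we obtain $j\le B$. This is impossible, since $j$ is arbitrary.
\end{proof}

\begin{oss} Proposition \ref{hull} depends on the fast growth of the orders of the poles in \eqref{defg}, so the construction gives no semialgebraic example. We do not know whether every semialgebraic Stein compact set is acyclic, nor whether every subanalytic Stein compact subset of $\CC^2$ is. By Theorem \ref{criterion}, both questions amount to the estimate \eqref{bezout}.
\end{oss}

\addcontentsline{toc}{section}{\textbf{References}}
\end{document}
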